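\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}
\let\al=\alpha \let\s=\sigma \let\e=\varepsilon \let\om=\omega
\let\pa=\partial \let\f=\frac \let\tf=\tfrac \let\les=\lesssim \let\teq=\triangleq
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\wa}{\bar W_\al}
\newcommand{\va}{\bar V_\al}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}

\title[Existence, uniqueness and stability of 1D profiles]
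{Self-Similar Profiles for a 1D Model of Axisymmetric Euler with $0<\al\le\f13$:
Existence, Uniqueness, and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 1D model for the axial dynamics of swirl-free axisymmetric Euler flows with
$C^\al$ vorticity. J.~Chen constructed smooth self-similar profiles for $\al\le\f13$ close to
$\f13$ by a computer-assisted argument. We construct a real analytic profile for every
$\al\in(0,\f13]$, and show that up to scaling it is the only profile $W$ for which $-W(x)/x$
decreases on $x>0$. For every $\al\in(0,\f13)$ we prove that it is nonlinearly stable, with no
unstable direction. Hence an open set of odd data, which contains $C_c^\infty$ functions, leads
to asymptotically self-similar blowup. We also bound the blowup rate explicitly and find the
second term of its expansion as $\al\to\f13$. The proofs use no computer assistance. They rest
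on the fact that the profile is $-x$ times a mixture of Gaussians.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns odd solutions of the nonlocal equation
\begin{equation}\label{eq:1D}
\pa_t\om+2\psi\,\pa_x\om=-(1-\al)\,\pa_x\psi\,\om,\qquad
\psi(\om)(x)\teq\int_0^\infty\big(|x+y|^\al-|x-y|^\al\big)\om(y)\,dy,
\end{equation}
on the real line. It goes back to Hou--Zhang \cite{HZ} and was put in this form by Chen
\cite{ChenI,ChenII}. It describes a 3D axisymmetric Euler flow without swirl along the symmetry
axis, when the angular vorticity is $r^\al\om(z)$.

For such 3D flows, Elgindi \cite{Elg} proved blowup with $C^{1,\al}$ velocity and $\al$ small.
All $\al<\f13$ were later reached by Shkoller \cite{Shk}, by Chen \cite{ChenII}, and by
Shao--Wei--Zhang--Zhang \cite{SWZZ}. The construction in \cite{ChenII} starts from self-similar
profiles of \eqref{eq:1D}, and the 1D profile with $\al=\f13$ describes the limit of the
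resulting 3D profiles.

\subsection{Motivation}
The profiles of \eqref{eq:1D} known so far are those of \cite{ChenI}. There the case $\al=\f13$
is treated near a numerical approximation, with interval arithmetic, and an unspecified small
interval of $\al<\f13$ is then reached by perturbation. Dynamic stability is posed in
\cite{ChenI} as an open problem. Since the model blows up for every $\al<\f13$, it is natural to
ask the following.

\begin{ques}
Does \eqref{eq:1D} have a smooth profile for every $\al\in(0,\f13]$? Is it unique in a natural
class, and is the blowup stable?
\end{ques}

We answer all three parts affirmatively.

\subsection{Self-similar profile equation}
We use the normalization of \cite{ChenI}. For an odd function $W$, the profile equation is
\begin{equation}\label{eq:prof}
\begin{gathered}
2V\pa_xW=\big(3-\al-(1-\al)V_x\big)W,\\
V(W)\teq x+\int_0^\infty\big(|x+y|^\al-|x-y|^\al-2\al xy^{\al-1}\big)W(y)\,dy .
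\end{gathered}
\end{equation}
It is invariant under $W\mapsto b^\al W(b\,\cdot)$, $b>0$. If $\psi_x(0)$ is finite, where
$\psi=\psi(W)$, set $c_l=2-2\psi_x(0)$ and $c_\om=2+(1-\al)\psi_x(0)$. Then \eqref{eq:prof} reads
$(c_lx+2\psi)W_x=(c_\om-(1-\al)\psi_x)W$. If also $c_\om+\al c_l<0$, then \eqref{eq:1D} has the
solution
\begin{equation}\label{eq:ss}
\om=(1-t)^{c_{\om,*}}W_*\Big(\f{x}{(1-t)^{c_{l,*}}}\Big),\qquad
(W_*,c_{l,*},c_{\om,*})=-\f{(W,c_l,c_\om)}{c_\om+\al c_l},
\end{equation}
and $c_{\om,*}=-1-\al c_{l,*}$.

\begin{definition}[\bf Monotone $\al$-profile]
As in \cite{ChenI}, an \emph{$\al$-profile} is an odd, locally Lipschitz solution $W\not\equiv0$
of \eqref{eq:prof} with $|W|\les\min(|x|,1)$. It is \emph{monotone} if $-W(x)/x$ is nonincreasing
on $(0,\infty)$.
\end{definition}

\subsection{Main results: existence, uniqueness, and stability}
Write $\e=\f13-\al$ and $\ang x=(1+x^2)^{1/2}$.

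\begin{thm}[\bf Analytic profiles in the whole range]\label{thm:exist}
For every $\al\in(0,\f13]$ there is a probability measure $\mu_\al$ on $[0,\infty)$ such that
\[
\wa(x)=-x\int e^{-\lambda x^2}\,d\mu_\al(\lambda)
\]
is a real analytic $\al$-profile. There is $\nu=\nu(\al)\ge0$ such that $\wa$ and $\va=V(\wa)$
satisfy
\begin{equation}\label{eq:decay}
|\pa_x^j\wa|\les_j\ang x^{-j-\al-\nu},\qquad |\pa_x^{j+2}\va|\les_j\ang x^{-j-1-\nu},\qquad j\ge0,
\end{equation}
with constants independent of $\al$ for $\al$ near $\f13$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $\al=\f13$, then $\nu=0$, and there is $\mathsf C\in\R$ such that, as $x\to\infty$,
\[
\wa=x^{-1/3}\big(-6+\mathsf C(\log x)^{-1/3}+O((\log x)^{-2/3})\big),\qquad \va\sim4x\log x .
\]
\item If $\al<\f13$, then $\nu>0$ and $x^{\al+\nu}\wa$ has a finite negative limit as
$x\to\infty$. We have $c_\om+\al c_l<0$, and the blowup solution \eqref{eq:ss} has
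\begin{equation}\label{eq:cl}
\f{2}{1-3\al}<c_{l,*}=\f1\nu\le\f{5+\al}{(1+\al)(1-3\al)} .
\end{equation}
\item As $\e\to0^+$, we have $-(c_\om+\al c_l)=8+O(\e^{1/3})$ and
\begin{equation}\label{eq:expand}
c_{l,*}=\f8{9\e}+\Big(\f{2\cdot9^{1/3}}{81}\,\mathsf C+o(1)\Big)\e^{-2/3},\qquad
c_{\om,*}=-\f8{27\e}+O(\e^{-2/3}).
\end{equation}
\end{enumerate}
\end{thm}

Theorem \ref{thm:exist} contains the main theorem of \cite{ChenI}, with $\al+\nu$ as the decay
exponent. That theorem covers only small $\e\ge0$, and gives
$c_{l,*}=\f8{9\e}+O(\e^{-\kappa})$ with $\kappa\approx0.963$.

\begin{thm}[\bf Uniqueness]\label{thm:unique}
Let $\al\in(0,\f13]$. Every monotone $\al$-profile equals $b^\al\wa(b\,\cdot)$ for some $b>0$.
\end{thm}

For $\eta\in(0,1)$, let $w=|x|\ang x^{\eta-1}$ and $\|r\|_\eta\teq\sup_{x\ne0}|r|/w$.

\begin{thm}[\bf Nonlinear stability]\label{thm:stable}
Let $\al\in(0,\f13)$ and $0<\eta<\nu$. There are $d,\varkappa,C>0$ with the following property.
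If $\om_0=(1+r_0)\wa$ with $r_0$ even, continuous, and $\|r_0\|_\eta\le d$, then the solution of
\eqref{eq:1D} blows up at a time $T<\infty$, and
\[
\om(x,t)=A(t)\,\big[(1+r(t))\wa\big]\Big(\f x{L(t)}\Big),\qquad
\|r(t)\|_\eta\le C(T-t)^\varkappa\|r_0\|_\eta .
\]
Both $(T-t)^{-c_{\om,*}}A(t)$ and $(T-t)^{-c_{l,*}}L(t)$ have finite positive limits as $t\to T$.
\end{thm}

\begin{remark}[\bf An open set of data]
The hypothesis forces $\om_0'(0)=-1$, which the symmetry $\om\mapsto c\,\om(x,ct)$ can always
arrange near $\wa$. So asymptotically self-similar blowup occurs for a full neighborhood of $\wa$
among odd continuous functions with the norm
$\|\om\|_{C^2[-1,1]}+\|\ang x^{\al+\nu-\eta}\om\|_{L^\infty}$. Cutting off $\wa$ at $|x|\sim R$
gives $\|r_0\|_\eta\les R^{-\eta}$, so this neighborhood meets $C_c^\infty$.
\end{remark}

\begin{remark}[\bf Scope]
The profiles of \cite{ChenI} are not shown there to be monotone, so we do not claim that they
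agree with ours. By Theorem \ref{thm:unique}, monotonicity is all that would have to be checked.
We do not address the $L^\infty$ contraction estimate of \cite{ChenI} or nonlinear stability at
$\al=\f13$, and we prove nothing new about 3D Euler.
\end{remark}

\subsubsection{Related constructions}
Huang--Qin--Wang--Wei \cite{HQWW} constructed profiles for the generalized
Constantin--Lax--Majda (gCLM) model by applying Schauder's theorem to functions $-W/x$ that are
decreasing, convex in $x^2$, and normalized at the origin. Hou--Qin--Sire--Wu \cite{HQSW} adapted
this to 1D reductions of generalized SQG, which have power kernels. Our existence proof follows
this strategy, with a smaller invariant set. For gCLM, uniqueness of the fixed point is
conjectured in \cite{HQWW}, and Huang--Li \cite{HL} proved stability of finite codimension.
Proofs of full stability have typically relied on a nearby explicit profile or on computer
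assistance; see \cite{CHH,EGM,HQS} and the discussion in \cite{HL}. We use neither. We do take the
use of singularly weighted energies from \cite{CHH,EGM}, and the use of the Mellin transform to
find the sign of a weighted nonlocal term from C\'ordoba--C\'ordoba--Fontelos \cite{CCF}.

\subsection{Ideas of the proof}\leavevmode

\step{Gaussian mixtures}
Up to constants, $V/x$ is a Riesz potential of $W/x$ in $\R^3$. If $-W/x$ is completely monotone
in $x^2$, then $V/x$ is therefore a Bernstein function of $x^2$. Solving the ODE in
\eqref{eq:prof} returns a completely monotone function. This gives a fixed point problem on a
compact set of probability measures, which requires no information at infinity.

\step{Pointwise bounds}
A linear inequality between $W_x-W/x$, $V/x-1$ and $V_x-1$ holds for all mixtures once it holds
for a single Gaussian. Combined with the equation, such inequalities bound the unknown profile
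with explicit constants. They replace the numerical profile.

\step{One energy inequality}
In a suitable weighted $L^2$ space, the nonlocal stretching term has a good sign, and the
pointwise bounds show that the transport term dominates the remaining nonlocal term. This gives
stability. An entropy form of the same inequality applies to two profiles that are far apart, and
gives uniqueness among mixtures. A Perron--Frobenius argument shows that every monotone profile
is a mixture.

\subsection{Organization and notations}
Section \ref{sec:ker} treats the nonlocal operator. Section \ref{sec:fix} solves the fixed point
problem, and Section \ref{sec:point} proves the pointwise bounds. Theorems \ref{thm:unique},
\ref{thm:exist} and \ref{thm:stable} are proved in Sections \ref{sec:unique}, \ref{sec:far} and
\ref{sec:stable}, respectively.

We work on $x>0$ and write
\[
a\teq\tf{1-\al}2\in[\tf13,\tf12),\qquad \s\teq\tf{1+\al}2\in(\tf12,\tf23],\qquad
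\delta\teq\tf{1-3\al}2=\tf32\e,\qquad D\teq x\pa_x .
\]
Thus $a+\s=1$, $1+a-\delta=2\s$ and $1+3a=2+\delta$. To $W$ we associate
\[
N\teq-2\al x^\al W,\qquad g\teq V/x,\qquad G\teq g-1,\qquad q\teq1-DW/W=2\s-DN/N .
\]
If $W<0$ on $x>0$, then \eqref{eq:prof} is equivalent to each of
\begin{equation}\label{eq:main}
g(1-q)+a(g+Dg)=1+a,\qquad gq=aDg+(1+a)G,\qquad D\log(g^aN)=\f{1+a}g-\delta .
\end{equation}

\section{Estimates of the nonlocal operator}\label{sec:ker}

Let $(k\star n)(x)\teq\int_0^\infty k(z)n(xz)\f{dz}z$. The definition of $V$ says that
\begin{equation}\label{eq:k}
G=k\star N,\qquad k(z)\teq1-\f{z^{1-\al}}{2\al}\big((1+z)^\al-|1-z|^\al\big).
\end{equation}
We have $|k|\les\min(1,z^{-2})$, $k(0)=1$ and $k\le1$. Convexity of $z^{\al-1}$ gives $k\le0$ on
$[1,\infty)$. Averaging over spheres shows that, for a bounded, rapidly decaying radial function
$h$ on $\R^3$,
\begin{equation}\label{eq:3D}
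k\star(|x|^{2\s}h)=\f1{4\pi}\int_{\R^3}\big(|y|^{\al-2}-|x-y|^{\al-2}\big)h(y)\,dy .
\end{equation}

\subsection{Positive kernels and Gaussians}

\begin{lem}[\bf Positive kernels]\label{lem:pos}
Let $U(z)=z^{-2\s}\int_0^zk(y)y^{2\s-1}dy$ and $S=-zU'$. Then
\begin{equation}\label{eq:S}
S(z)=\f{2-\al}4z^{2-\al}\int_{-1}^1\f{(1-v^2)\,dv}{(1+z^2-2zv)^{2-\al/2}},\qquad
\int_0^\infty S\,\f{dz}z=\f1{2\s}.
\end{equation}
Moreover $S\asymp_\al\min(z^{2-\al},z^{-2})$ and $U\asymp_\al\min(1,z^{-2})$. If $-W/x$ is bounded,
nonincreasing and locally Lipschitz on $(0,\infty)$, then, with $Nq=2\s N-DN\ge0$,
\begin{equation}\label{eq:US}
G=U\star(Nq),\qquad Dg=S\star(Nq).
\end{equation}
\end{lem}

\begin{proof}
For $h=\mathbf 1_{|y|<R}$, the left side of \eqref{eq:3D} is $R^{2\s}U(R/|x|)$. Apply
$x\cdot\nabla$ and the divergence theorem. This gives
$S(z)=\f12z^{1-\al}\int_{-1}^1v(1+z^2-2zv)^{\al/2-1}dv$, and an integration by parts in $v$ gives
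the formula in \eqref{eq:S}. So $S$ is continuous and positive, with the stated behavior at $0$ and
$\infty$. Since $U(0)=\f1{2\s}$ and $U(\infty)=0$, we get the integral of $S$ and the bounds on
$U$. Integrating \eqref{eq:k} by parts gives $G=\int U(y/x)(Nq)(y)\f{dy}y$, which we then
differentiate.
\end{proof}

Throughout, $B\in(0,1)$ is a random variable with law $\mathrm{Beta}(1-\f\al2,\s)$, independent of
all others. Its first two moments give
\[
b_1\teq\E B=\tf{2-\al}3,\qquad \beta\teq\E B^2/\E B=1-\tf{2\s}5 .
\]

\begin{lem}[\bf Action on Gaussians]\label{lem:gauss}
For $\lambda\ge0$ we have
\[
k\star\big(x^{2\s}e^{-\lambda x^2}\big)=\tf12\Gamma(\s)\lambda^{-\s}\,\E\big[1-e^{-\lambda x^2B}\big],
\]
where the right side is understood to be $0$ if $\lambda=0$.
\end{lem}

\begin{proof}
Let $\lambda>0$. Write $|x|^{\al-2}=c\int_0^\infty v^{-\al/2}e^{-v|x|^2}dv$. In $\R^3$, the
convolution of $e^{-v|x|^2}$ with $e^{-\lambda|x|^2}$ is
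$(\f\pi{v+\lambda})^{3/2}e^{-\lambda|x|^2v/(v+\lambda)}$. The substitution $B=v/(v+\lambda)$ shows
that $\f1{4\pi}|x|^{\al-2}*e^{-\lambda|x|^2}$ is a constant multiple of $\E e^{-\lambda|x|^2B}$.
The constant is the value at $x=0$, namely $\f12\Gamma(\s)\lambda^{-\s}$. Now use \eqref{eq:3D}.
The case $\lambda=0$ follows by dominated convergence.
\end{proof}

\subsection{Weighted $L^2$ estimates}
Define
\[
dm\teq x^{-4\s}\f{dx}x,\qquad M_\al\teq\f{1.35}{(1+\al)(2+\al)} .
\]

\begin{lem}[\bf Sign and size]\label{lem:mellin}
Let $n\in L^2(dm)$ be real, let $\phi=k\star n$, and let $\ell$ be bounded. Then
\begin{equation}\label{eq:L2}
\int(\phi+D\phi)\,n\,dm\ge0,\qquad
\int|\ell\phi n|\,dm\le\f{M_\al}2\int\Big(\f56+\f65\ell^2\Big)n^2\,dm .
\end{equation}
\end{lem}

\begin{proof}
For $0<\operatorname{Re}p<2$, let $\hat k(p)=\int k(z)z^{p-1}dz$. Take Mellin transforms in Lemma
\ref{lem:gauss} with $\lambda=1$. For $0<\operatorname{Re}p<2\s$ we obtain
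\[
\hat k(p)\,\Gamma(\s-\tf p2)=-\tf12\Gamma(\s)\Gamma(-\tf p2)\,\E B^{p/2},\qquad
\E B^{p/2}=\f{\Gamma(\f32)\Gamma(1+\f{p-\al}2)}{\Gamma(1-\f\al2)\Gamma(\f{3+p}2)} .
\]
By the reflection and duplication formulas and analytic continuation,
\[
\hat k(p)=K\,\f{\cos\f{\pi(p-\al)}2}{\sin\f{\pi p}2}\,\f{\Gamma(1-\al+p)}{\Gamma(2+p)},\qquad
K=\f{\pi}{2\cos\f{\pi\al}2\,\Gamma(1-\al)} ,
\]
where $K$ is determined by $p\hat k(p)\to k(0)=1$ as $p\to0$. On $L^2(dm)$, the maps $n\mapsto\phi$
and $n\mapsto\phi+D\phi$ are the Mellin multipliers $\hat k(p)$ and $(1+p)\hat k(p)$ on the line
$p=1+\al+i\xi$. By symmetry we may take $\xi>0$.

\step{Sign}
On this line,
\[
(1+p)\hat k(p)=-iK\f{\sinh\f{\pi\xi}2}{\cos\f{\pi(\al+i\xi)}2}\,\f{\Gamma(2+i\xi)}{\Gamma(2+\al+i\xi)} .
\]
This is a positive multiple of $-ie^{i(\theta_1-\theta_2)}$, where
\[
\theta_1=\arctan\big(\tan\tf{\pi\al}2\tanh\tf{\pi\xi}2\big),\qquad
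\theta_2=\int_0^\al\sum_{j\ge2}\f{\xi\,dv}{(j+v)^2+\xi^2} .
\]
Concavity of $\arctan$ and the partial fraction expansion of $\tanh$ give
\[
\f\pi2>\theta_1\ge\f{\pi\al}2\tanh\f{\pi\xi}2=\al\sum_{j\ge1\ \mathrm{odd}}\f{2\xi}{j^2+\xi^2}
\ge\al\sum_{j\ge1}\f{\xi}{j^2+\xi^2}\ge\theta_2\ge0 .
\]
So $\operatorname{Re}\,(1+p)\hat k(p)\ge0$, and Plancherel's theorem gives the first inequality.

\step{Size}
The Beta integral gives $|\Gamma(3+i\xi)/\Gamma(3+\al+i\xi)|\le2/\Gamma(3+\al)$. Also
\[
\big|\cos\tf{\pi(\al+i\xi)}2\big|^2=\cos^2\tf{\pi\al}2+\sinh^2\tf{\pi\xi}2
\ge(1+3e^{-\pi\xi})\sinh^2\tf{\pi\xi}2 .
\]
Therefore
\[
|\hat k(p)|\le\f{2K}{\Gamma(3+\al)}\big((1+3e^{-\pi\xi})(4+\xi^2)\big)^{-1/2},\qquad
\f{2K}{\Gamma(3+\al)}=\f{2\sin\f{\pi\al}2}{\al(1+\al)(2+\al)}\le\f\pi{(1+\al)(2+\al)} .
\]
By the tangent line bound $e^{-\pi\xi}\ge e^{-3}(4-\pi\xi)$,
\[
(1+3e^{-\pi\xi})(4+\xi^2)\ge4+\xi^2+12e^{-3}(4-\pi\xi)\ge4+48e^{-3}-36\pi^2e^{-6}>5.5 .
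\]
Since $\pi/\sqrt{5.5}<1.35$, we get $\int\phi^2dm\le M_\al^2\int n^2dm$. We conclude with
$|\ell\phi n|\le\f35M_\al\ell^2n^2+\f5{12M_\al}\phi^2$.
\end{proof}

\section{Fixed point problem for the profile}\label{sec:fix}

A \emph{Gaussian solution} is a solution of \eqref{eq:prof} of the form
$W=-x\,\E e^{-\Lambda x^2}$, where $\Lambda\ge0$ is a random variable that is not a.s.\ zero.

We recall some facts about completely monotone (CM) functions on a half-line; see
\cite[Chapters 1 and 3]{SSV}. By Bernstein's theorem, they are the Laplace transforms of positive
measures on $[0,\infty)$. They are closed under products and positive mixtures. If $v'$ is CM, then
so is $e^{-v}$, and so is $1/v$ provided $v>0$. We use the variable $\zeta=x^2$ and the operator
\[
\cA v(\zeta)\teq a\,v(\zeta)+\f{1+a}2\int_0^1v(\theta\zeta)\,d\theta .
\]
If $W=-c\,xh(x^2)$ and $g(x)=1+\int_0^{x^2}u$, then the second form of \eqref{eq:main} reads
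\begin{equation}\label{eq:hu}
-h'=h\,\cA u/g .
\end{equation}

Let $\zeta_0=\f1{30}$, and let $\mathbb D$ be the set of laws of random variables $\Lambda\ge0$ with
\[
\E\Lambda=1,\qquad \E[\Lambda e^{\zeta_0\Lambda}]\le2 .
\]
This set is nonempty and convex, and by uniform integrability it is weakly compact. On $\mathbb D$
we have $\E\Lambda^2\le30$, so H\"older's inequality gives $30^{-\s}\le\E\Lambda^a\le1$.

\begin{prop}[\bf Existence]\label{prop:fix}
For each $\al\in(0,\f13]$ there is a Gaussian solution with $\Lambda=\theta\Lambda_0$, where the law
of $\Lambda_0$ lies in $\mathbb D$ and $\theta^\s\asymp\al$. It is real analytic on $\R$.
\end{prop}

\begin{proof}
Given $\Lambda$ with law $\mu\in\mathbb D$, define for $\zeta\ge-\zeta_0$
\begin{equation}\label{eq:map}
u(\zeta)=\f2{1+3a}\cdot\f{\E[\Lambda^aBe^{-\zeta\Lambda B}]}{b_1\E\Lambda^a},\qquad
\tilde g=1+\int_0^\zeta u,\qquad
\tilde h=\exp\Big(-\int_0^\zeta\f{\cA u}{\tilde g}\Big).
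\end{equation}
The constant is chosen so that $\cA u(0)=1$.

\step{Invariance}
Let $0\le\tau\le\zeta_0$. Under the law proportional to $\lambda^ad\mu$, the increasing functions
$\lambda^\s$ and $e^{\tau\lambda}$ are positively correlated. Using this, $B\le1$, and convexity in
$\tau$, we get
\[
\f{1+3a}2u(-\tau)\le\f{\E[\Lambda^ae^{\tau\Lambda}]}{\E\Lambda^a}
\le\f{\E[\Lambda e^{\tau\Lambda}]}{\E\Lambda}\le1+\f\tau{\zeta_0} .
\]
Since $\f13\le a\le\f12$, it follows that
\[
\tilde g(-\tau)\ge1-\tf32\zeta_0=0.95,\qquad \cA u(-\tau)\le\f{3+11a}{2(1+3a)}\le1.7 .
\]
Thus $u$, $\cA u$, $1/\tilde g$ and $\tilde h$ are CM on $(-\zeta_0,\infty)$. Moreover
$\tilde h(0)=-\tilde h'(0)=1$ and $-\tilde h'(-\tau)\le1.8\,e^{1.8/30}<2$. By Bernstein's theorem,
$\tilde h$ is the Laplace transform of a measure $\cF(\mu)\in\mathbb D$.

\step{Continuity}
For $\zeta\ge0$, the number $u(\zeta)\in[0,1]$ depends continuously on $(\al,\mu)$. Hence so does
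$\tilde h(\zeta)$, and $\cF$ is weakly continuous, jointly in $(\al,\mu)$. By the
Schauder--Tychonoff theorem, $\cF$ has a fixed point. Let $\Lambda_0$ have this law, so that
$\tilde h(\zeta)=\E e^{-\zeta\Lambda_0}$.

\step{The profile}
Define $W$ by $N=N_0x^{2\s}\tilde h(x^2)$, where
$N_0=4/\big((1+3a)\Gamma(\s)b_1\E\Lambda_0^a\big)\asymp1$. By Lemma \ref{lem:gauss},
$1+k\star N=\tilde g(x^2)$. So \eqref{eq:hu} holds, and $W$ solves \eqref{eq:prof}. Rescaling
$N(x)$ to $N(\theta^{1/2}x)$, with $N_0\theta^\s=2\al$, gives the Gaussian solution. It is analytic
because $\tilde h$ is holomorphic in $\operatorname{Re}\zeta>-\zeta_0$.
\end{proof}

We denote this solution by $\wa$.

\section{Pointwise estimates of Gaussian solutions}\label{sec:point}

Set $C_\al\teq0.44\,(1+\al)^2(2+\al)$.

\begin{prop}\label{prop:point}
Every Gaussian solution satisfies $N\les1$ uniformly in $\al$, and
\begin{gather}
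N\le C_\al\,g,\label{eq:Ng}\\
0<Dg/g\le q\le\tf74,\label{eq:q}\\
N\le C_\al(\tf12+3q)\quad\text{wherever }q\le\tf16 .\label{eq:near}
\end{gather}
In particular, it is a monotone $\al$-profile.
\end{prop}

\begin{proof}
Let $X=\Lambda x^2$ and $c_x=2\al x^{2\s}$. By Lemma \ref{lem:gauss},
\[
Nq=c_x\E[2Xe^{-X}],\quad G=\tf12\Gamma(\s)c_x\E[X^{-\s}(1-e^{-XB})],\quad
Dg=\Gamma(\s)c_x\E[X^aBe^{-XB}] .
\]
All three are positive, and $Dg\le2G$. Hence \eqref{eq:main} gives
$Dg/g\le\f{1+3a}2Dg/g\le q\le1+3a$.

\step{Proof of \eqref{eq:Ng}}
Write $1-e^{-XB}=XB\int_0^1e^{-\theta XB}d\theta$. Apply Jensen's inequality in $\theta$ and in the
size-biased law of $B$, whose mean is $\beta$. We get
\begin{equation}\label{eq:jensen}
Dg\ge\Gamma(\s)b_1c_x\E[X^ae^{-\beta X}],\qquad G\ge\tf12\Gamma(\s)b_1c_x\E[X^ae^{-\beta X/2}] .
\end{equation}
By convexity, $2ae^{-\beta X}+(1+a)e^{-\beta X/2}\ge(1+3a)e^{(\vartheta-1)X}$, where
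\[
\vartheta=1-\f{\beta(1+5a)}{2(1+3a)}=\f{22-3\al-5\al^2}{10(5-3\al)}\ge0.44+0.2\al .
\]
Since $e^{cX}\ge ecX$, we have
\[
X^{-\s}e^{\vartheta X}\ge(e^{0.88X}/X)^{1/2}(e^{0.4X}/X)^{\al/2}\ge\sqrt{0.88e} .
\]
Therefore
\[
gq=aDg+(1+a)G\ge\f{\Gamma(\s)(2-\al)(5-3\al)}{24}\sqrt{0.88e}\;Nq .
\]
Now $\s\Gamma(\s)\ge\Gamma(\f32)$, that is, $\Gamma(\s)\ge\sqrt\pi/(1+\al)$. Also
\[
(2-\al)(5-3\al)(1+\al)(2+\al)=20+8\al-17\al^2-2\al^3+3\al^4\ge20 .
\]
Since $\f{20}{24}\sqrt{0.88\pi e}>2.28>1/0.44$, dividing by $q$ proves \eqref{eq:Ng}.

\step{Boundedness of $N$}
We have $X^{-\s}e^{(1-\beta)X}=(e^{0.4X}/X)^\s\ge1$ and
$\s\Gamma(\s)b_1\ge\f59\Gamma(\f32)>0.49$. So \eqref{eq:jensen} gives
\begin{equation}\label{eq:Dg}
2\s\,Dg\ge0.49\,Nq .
\end{equation}
By \eqref{eq:main},
\begin{equation}\label{eq:incr}
aDg+\delta g\le1+a\quad\text{at every point where }DN\ge0 .
\end{equation}
At such a point $Dg\le4$, and hence $N=NG/g+N/g\le Nq+C_\al\les1$. Since $N(0)=0$, it follows that
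$N^*\teq\sup N\les1$.

\step{Proof of \eqref{eq:q}}
Let $x_j$ maximize $N-j^{-1}\log(1+x)$, for $j$ large. Then $N(x_j)\to N^*$ and $0\le DN(x_j)\to0$,
so $q(x_j)\to2\s$. Insert \eqref{eq:Ng} and \eqref{eq:Dg} in \eqref{eq:incr} and let $j\to\infty$.
This gives $(0.49a+\delta/C_\al)N^*\le1+a$, so that
\begin{equation}\label{eq:Nstar}
\f{4\s}{N^*}\ge\f{0.98(1-\al^2)}{3-\al}+\f{4\delta}{0.44(6+7\al-\al^3)}\ge\f14+\delta .
\end{equation}
Let $q^*=\sup q$ and $Y=\sup Dg$. By Lemma \ref{lem:pos}, $Y\le N^*q^*/(2\s)$. We may assume
$q^*>1+a$. At a point where $q>1+a$ we have $aDg>1+a$. There the expression
$q=(aDg+(1+a)G)/(1+G)$ is decreasing in $G$, and $G\ge Dg/2$ gives $q\le(2+\delta)Dg/(2+Dg)$. Thus
\[
2+\delta\ge q^*+\f{2q^*}Y\ge q^*+\f{4\s}{N^*},
\]
and \eqref{eq:Nstar} yields $q^*\le\f74$.

\step{Proof of \eqref{eq:near}}
We have $D\log(N/g)=2\s-q-Dg/g\ge1-2q$. A Laplace transform is log-convex, so $q/x^2$ is
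nonincreasing. Integrating over $[x,2x]$ and using \eqref{eq:Ng} at $2x$, we get
$N/g\le\f12C_\al e^{3q}$ at $x$. By \eqref{eq:main}, $1/g\ge1-\f q{1+a}\ge1-\f34q$. So for
$q\le\f16$,
\[
\f N{C_\al}\le\f{e^{3q}}{2(1-\f34q)} .
\]
The right side is convex in $q$. It equals $\f12$ at $q=0$ and $\f47\sqrt e<1$ at $q=\f16$. Hence it
is at most $\f12+3q$.
\end{proof}

The next inequality is the source of both uniqueness and stability. Let
$\Upsilon(q)\teq\f56+\f65(1-q)^2$.

\begin{lem}[\bf Transport dominates]\label{lem:key}
Let $W_1,W_2$ be Gaussian solutions, possibly equal. At every point where $N_1\le N_2$,
\[
M_\al\Upsilon(q_1)\,\f{2N_1+N_2}3\le0.99\cdot2\s g_2 .
\]
\end{lem}

\begin{proof}
Note that $\f53M_\al C_\al=0.99\cdot2\s$. If $q_1\ge\f16$, then $|1-q_1|\le\f56$ by \eqref{eq:q}, so
$\Upsilon(q_1)\le\f53$. The claim then follows from $N_1\le N_2\le C_\al g_2$. If $q_1\le\f16$, then
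\eqref{eq:Ng}, \eqref{eq:near} and $g_2\ge1$ give $\f13(2N_1+N_2)\le C_\al g_2(\f23+2q_1)$. On
$[0,\f16]$ the function $\Upsilon(q)(\f23+2q)$ has derivative at least $\f{10}3-\f{12}5>0$, and its
value at $\f16$ is $\f53$.
\end{proof}

\section{Uniqueness of monotone profiles}\label{sec:unique}

In this section, constants may depend on $\al$ and on the profiles.

\subsection{Uniqueness of Gaussian solutions}

\begin{prop}\label{prop:uniq}
For each $\al\in(0,\f13]$, the only Gaussian solution is $\wa$.
\end{prop}

\begin{proof}
Take two Gaussian solutions, and put $n=N_1-N_2$, $\phi=g_1-g_2=k\star n$ and $r=\log(N_1/N_2)$.
Near $0$ we have $q_i\les G_i\les x^{2\s}$ by \eqref{eq:k}, so $r=O(x^{2\s})$ and $n=O(x^{4\s})$. Near
infinity, $N_i$ and $q_i$ are bounded and $g_i+|r|\les\log x$. So the integrals below converge, and
there are no boundary terms at $0$ or $\infty$.

Let $F=g_1(1-q_1)-g_2(1-q_2)$. By \eqref{eq:main}, $F=-a(\phi+D\phi)$. Hence \eqref{eq:L2} gives
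\begin{equation}\label{eq:Fn}
\int Fn\,dm\le0 .
\end{equation}
Let $I$ be a component of $\{n<0\}$. We have $F=g_2Dr+(1-q_1)\phi$ and $nDr=N_2D(e^r-1-r)$. By
\eqref{eq:q},
\begin{equation}\label{eq:damp}
-D(g_2N_2x^{-4\s})=\Big(2\s+q_2-\f{Dg_2}{g_2}\Big)g_2N_2x^{-4\s}\ge2\s g_2N_2x^{-4\s} .
\end{equation}
We also use the inequality $y-1-\log y\ge\f{3(y-1)^2}{2(1+2y)}$ for $y>0$, familiar from the proof of
Pinsker's inequality. It holds because the difference of the two sides vanishes at $y=1$ and has
derivative $\f{(y-1)^3}{y(1+2y)^2}$. Since $r$ vanishes at the endpoints of $I$ that lie in
$(0,\infty)$, integration by parts gives
\[
\int_IFn\,dm\ge\int_I\Big(\f{3\s g_2}{2N_1+N_2}n^2-|(1-q_1)\phi n|\Big)dm .
\]
The product $Fn$ is symmetric in the two solutions. So the same bound holds on the components of
$\{n>0\}$, with the indices exchanged. At each point, let $-$ and $+$ denote the indices of the
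smaller and the larger of $N_1,N_2$. Sum over the components, and use \eqref{eq:Fn}, \eqref{eq:L2}
with $\ell=1-q_-$, and Lemma \ref{lem:key}:
\[
0\ge\int\Big(\f{3\s g_+}{2N_-+N_+}-\f{M_\al}2\Upsilon(q_-)\Big)n^2dm
\ge0.01\int\f{3\s g_+}{2N_-+N_+}\,n^2dm .
\]
Therefore $n=0$.
\end{proof}

\subsection{Monotone profiles are Gaussian mixtures}
We use Harris' theorem in the form of \cite[Theorem 1.2]{HM}. Let $\Pi$ be a Markov kernel, and let
$G\ge0$ be a finite measurable function. Suppose that:
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $\Pi G\le\gamma G+C$ for some $\gamma\in(0,1)$ and $C\ge0$;
\item for every $R$, the measures $\Pi(x,\cdot)$ with $G(x)\le R$ all dominate one nonzero measure.
\end{enumerate}
Then there is a probability measure $\pi$ such that $\Pi^j\varphi\to\int\varphi\,d\pi$ pointwise as
$j\to\infty$, for every bounded measurable $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
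Let $W=-xh(x^2)$ be a monotone profile. Then $h$ is bounded and decreases to $0$. After rescaling,
$h(0^+)=1$. By Proposition \ref{prop:uniq}, it suffices to show that $h$ is CM.

\step{Step 1: Rough bounds}
By Lemma \ref{lem:pos}, $g$ is $C^1$ on $(0,\infty)$ and $0<Dg\les G$. So $W$ solves a regular linear
ODE there and has no zero. By \eqref{eq:main}, $q\asymp G/g$. From $N\les x^{2\s}$ and \eqref{eq:k} we
get $G\les x^{2\s}$, and hence $Nq\les x^{4\s}$. Next, $|D\log(NG/g)|\les1$. So keeping only
$z\in[1,2]$ in \eqref{eq:US} gives $Dg\gtrsim Nq$. The implication \eqref{eq:incr} uses only the
equation, and $q\asymp1$ on $[1,\infty)$. As before, we conclude that $N$ is bounded, and then so is
$Dg$. Since $4\s>2$,
\begin{equation}\label{eq:moment}
\int_0^\infty(Nq)(y)\,y^{-3}dy<\infty .
\end{equation}
Let $u(x^2)=Dg(x)/(2x^2)$. By \eqref{eq:US} and \eqref{eq:moment}, $u$ is bounded. Keeping only
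$xz\in[1,2]$ in \eqref{eq:US} gives $Dg\gtrsim S(1/x)$, so $u(x^2)\gtrsim\ang x^{\al-4}$.

\step{Step 2: A positive linear operator}
Regard $g$ as a function of $\zeta$, and define
\[
\cT v(|x|^2)\teq c_\al\int_{\R^5}|x-y|^{\al-4}\Big(\f hg\,\cA v\Big)(|y|^2)\,dy .
\]
The integral in \eqref{eq:S} is a multiple of a spherical average in $\R^5$. So, for the right constant
$c_\al>0$,
\[
\cT v(x^2)=x^{-2}\int_0^\infty S\Big(\f yx\Big)\f{N}{g}(y)\;y^2\,\cA v(y^2)\,\f{dy}y .
\]
Since $gq=2y^2\cA u(y^2)$, the identity \eqref{eq:US} says that $\cT u=u$. Hence
$\Pi\varphi\teq\cT(u\varphi)/u$ is a Markov kernel. In the variable $x$, a transition consists of two
moves.
\begin{itemize}[leftmargin=1.5em]
\item From $x$, pick $y$ with law $S(y/x)(Nq)(y)\,dy/(y\,Dg(x))$.
\item Stay at $y$ with probability $(aDg/(gq))(y)$. Otherwise, jump to a point of $(0,y)$ with law
$dG/G(y)$.
\end{itemize}
Since $Dg\les G$, the jump in the second move has probability at least some $c_1>0$. On average, the
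jump halves $G$.

We check (H1). If $x\ge1$ and $y=xz\ge x$, then $(Nq)(y)\les z^{2\s}(Nq)(x)\les z^{2\s}Dg(x)$. So the law
of $z$ on $[1,\infty)$ is $\les z^{2\s-3}dz$, while $G(y)-G(x)\les\log z$. If $x\le1$, then
$Dg(x)\gtrsim x^2$. So the law of $y$ on $[1,\infty)$ is $\les y^{-3}dy$, while $G(y)\les1+\log y$ there.
In both cases $\E G(y)\le G(x)+C$. Therefore $\Pi G\le(1-\f{c_1}2)(G+C)$.

We check (H2). For all $x$, we have $S(y/x)\les y^{-2}S(1/x)$ if $y\le1$, and $S(y/x)\asymp S(1/x)$ if
$1\le y\le2$. With \eqref{eq:moment}, this shows that $y\ge1$ has probability at least $c_0>0$, uniformly
in $x$. Let $G(x)\le R$ and $R'=2(R+C)/c_0$. By Markov's inequality, the event $\{y\ge1,\ G(y)\le R'\}$ has
probability at least $c_0/2$. Hence $\Pi(x,\cdot)\ge\f{c_0c_1}{2R'}\mathbf 1_{(0,1)}dG$.

Apply Harris' theorem to the bounded positive function $\varphi=e^{-\zeta}/u$. We obtain
\begin{equation}\label{eq:limit}
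\cT^j(e^{-\zeta})\to c\,u\quad\text{pointwise, for some }c>0 .
\end{equation}

\step{Step 3: Gaining one order of monotonicity at a time}
Let $\Delta_\tau v=v(\cdot+\tau)-v$. Let $\cC_l$ be the cone of bounded functions on $(0,\infty)$ with
$(-1)^i\Delta_{\tau_1}\cdots\Delta_{\tau_i}v\ge0$ for all $0\le i\le l$ and $\tau_1,\dots,\tau_i>0$. It is
stable under products, under $\cA$, and under bounded pointwise limits.

It is also stable under convolution of $v(|x|^2)$ with a Gaussian of covariance $\rho\,\mathrm{Id}$ in
$\R^5$. Indeed, the noncentral $\chi^2$ law is a Poisson mixture, so the convolution equals
\[
\sum_{j\ge0}e^{-\zeta/2\rho}\f{(\zeta/2\rho)^j}{j!}\,v_j,\qquad v_j=\E\,v(\rho\chi^2_{5+2j}).
\]
Taking $i$ derivatives in $\zeta$ replaces $v_j$ by $(2\rho)^{-i}$ times its $i$-th forward difference in
$j$. That difference is an average of values of $\Delta_{\tau_1}\cdots\Delta_{\tau_i}v$, with independent
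increments of law $\rho\chi_2^2$, so it has the required sign.

Suppose now that $h,1/g\in\cC_l$; this is true for $l=1$. The kernel $|x|^{\al-4}$ is a positive mixture of
Gaussians, so $\cT$ preserves $\{v\in\cC_l:v\le Cu\}$. By \eqref{eq:limit}, $u\in\cC_l$. Then
$-h'=h\cA u/g$ and $-(1/g)'=u/g^2$ belong to $\cC_l$, so $h,1/g\in\cC_{l+1}$. By induction, $h$ lies in
every $\cC_l$, that is, $h$ is CM.
\end{proof}

\section{Sharp decay of the profile and blowup rates}\label{sec:far}

We now prove Theorem \ref{thm:exist}. By Propositions \ref{prop:fix} and \ref{prop:point}, $W=\wa$ is an
analytic $\al$-profile. Let $g_\infty=\lim_{x\to\infty}g\in(1,\infty]$, and set
\[
\nu\teq\delta-\f{1+a}{g_\infty},\qquad
H\teq\int_0^xN\,\f{dy}y-G=(\mathbf 1_{(0,1)}-k)\star N .
\]
The kernel $\mathbf 1_{(0,1)}-k$ is nonnegative and integrable against $dz/z$. So $0\le H\les1$, uniformly
for $\al$ near $\f13$.

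Let $P(\gamma)=(1+a-\delta\gamma)\gamma^{a-1}$, so that
$-P'=(1-a^2)\gamma^{a-2}+a\delta\gamma^{a-1}>0$. By \eqref{eq:main},
$D(g^aN)=P(g)N=P(g)D(g+H)$. Since $g$ is strictly increasing, we may view $H$ as a function of
$\gamma=g$. Integration by parts gives
\begin{equation}\label{eq:ident}
g^aN=\int_1^gP\,d\gamma+P(g)H+\int_1^g|P'|H\,d\gamma,\qquad
\int_1^gP\,d\gamma=\f{1+a}a(g^a-1)-\f{\delta(g^{1+a}-1)}{1+a} .
\end{equation}
We put
\[
K_\al\teq\f{1+a}a-\f\delta{1+a}-\int_1^{g_\infty}|P'|H\,d\gamma .
\]

Suppose that $g_\infty<\infty$. Then $\int_0^\infty N\f{dx}x<\infty$. This forces $\nu>0$, since otherwise
$g^aN$ would increase by \eqref{eq:main}. Suppose instead that $g_\infty=\infty$ and $\delta>0$. Then
\eqref{eq:main} makes $N$ decay like a power, and $G\le\int_0^\infty N\f{dx}x<\infty$, which is absurd. So
$g_\infty=\infty$ and $\nu=0$ if $\al=\f13$, while $g_\infty<\infty$ and $\nu>0$ if $\al<\f13$.

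\subsection{The $\f13$-profile}
Here \eqref{eq:ident} gives $N=4-K_{1/3}\,g^{-1/3}+O(g^{-1})$. Since $G=\int_0^xN\f{dy}y+O(1)$, we get first
$g\sim4\log x$, and then $g=4\log x+O((\log x)^{2/3})$. As $W=-\f32x^{-1/3}N$, this proves (i), with
\begin{equation}\label{eq:C}
\mathsf C=\tf32\,4^{-1/3}K_{1/3} .
\end{equation}

\subsection{Profiles with $\al<\f13$}
By \eqref{eq:main},
\begin{equation}\label{eq:nu}
D\log(x^\nu g^aN)=(1+a)\big(g^{-1}-g_\infty^{-1}\big).
\end{equation}
The right side tends to $0$, so $N\les_\al x^{-\nu/2}$. By \eqref{eq:US}, the same bound holds for $Dg$, and
hence for $g_\infty-g$. So the right side of \eqref{eq:nu} is integrable against $dx/x$ at infinity, and
$x^\nu N$ has a finite positive limit. In particular $H\to0$, and
$-\psi_x(0)=\int_0^\infty N\f{dx}x=g_\infty-1$. Consequently
\begin{equation}\label{eq:rates}
c_l=2g_\infty,\qquad -(c_\om+\al c_l)=2(\delta g_\infty-1-a)=2\nu g_\infty>0,\qquad
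c_{l,*}=\f1\nu>\f1\delta .
\end{equation}
Letting $x\to\infty$ in \eqref{eq:ident} gives
\begin{equation}\label{eq:ginf}
\int_1^{g_\infty}P\,d\gamma\le0,\qquad \delta g_\infty=\f{(1+a)^2}a-(1+a)K_\al\,g_\infty^{-a} .
\end{equation}
With $\gamma_0=(1+a)/\delta$, we have $P(\gamma)\ge(1+a-\delta\gamma)\gamma_0^{a-1}$ for all $\gamma$. So the
first relation in \eqref{eq:ginf} implies $\delta(1+g_\infty)\ge2(1+a)$. This is equivalent to the upper
bound in \eqref{eq:cl}, and (ii) is proved.

\subsection{The limit $\al\to\f13$}
We have $|K_\al|\les1+\delta g_\infty^a$. So \eqref{eq:ginf} and $\nu>0$ give $g_\infty\asymp\delta^{-1}$ and
$K_\al=O(1)$.

We claim that $K_\al\to K_{1/3}$. The set $\mathbb D$ is compact and $\cF$ is jointly continuous. So every
limit point of the fixed points, as $\al\to\f13$, gives a Gaussian solution with $\al=\f13$. By Proposition
\ref{prop:uniq}, this solution is $\bar W_{1/3}$. Hence $N,g,Dg,H$ converge, pointwise and locally boundedly,
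to their counterparts for $\al=\f13$. The part of the integral in $K_\al$ with $\gamma\ge R$ is
$O(R^{-1/2}+\delta^{1/2})$. The claim follows.

Since $a=\f13+\f\e2$ and $\delta=\f32\e$, \eqref{eq:ginf} now gives
\[
\delta g_\infty=\f{16}3-\Big(\f43K_{1/3}+o(1)\Big)\Big(\f{9\e}{32}\Big)^{1/3},\qquad
\delta c_{l,*}=\f{\delta g_\infty}{\delta g_\infty-1-a}
=\f43+\Big(\f19K_{1/3}+o(1)\Big)\Big(\f{9\e}{32}\Big)^{1/3}.
\]
With \eqref{eq:C}, \eqref{eq:rates} and $c_{\om,*}=-1-\al c_{l,*}$, this proves (iii).

\subsection{Uniform decay and higher derivatives}
For each fixed $\al$ we have shown that
\begin{equation}\label{eq:Ndecay}
N\les\ang x^{-\nu} .
\end{equation}
We check that the constant is uniform for small $\e>0$. In this range $g(1)\les1$ and $N(1)\gtrsim1$, by
Proposition \ref{prop:fix}. Define $x_0>1$ by $g(x_0)=g_\infty/2$.

For $x\le x_0$, \eqref{eq:ident} gives $N\ge2-o(1)-Cg^{-a}$. So $N\ge1$ there once $g$ exceeds an absolute
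constant. Before $g$ reaches that constant, $g^aN$ is increasing by \eqref{eq:main}. Hence $N\gtrsim1$ on
$[1,x_0]$, and $\log x_0\les(G+H)(x_0)\les\delta^{-1}$. Thus $x_0^\nu\les1$, which gives \eqref{eq:Ndecay}
for $x\le x_0$.

For $x\ge x_0$, we have $D\log N\le2(1+a)/g_\infty-\delta\le-\delta/3$. So $N\les(x/x_0)^{-\delta/3}$ for all
$x$. By \eqref{eq:US}, $Dg$ obeys the same bound, and so $g_\infty-g\les\delta^{-1}(x/x_0)^{-\delta/3}$.
Therefore $\int_{x_0}^\infty(g^{-1}-g_\infty^{-1})\f{dx}x\les1$. Now \eqref{eq:nu} gives \eqref{eq:Ndecay} for
$x\ge x_0$.

By \eqref{eq:US} and \eqref{eq:Ndecay}, also $Dg\les\ang x^{-\nu}$. Write $W=-xh(x^2)$ and $Dg=2x^2u(x^2)$.
Both $h$ and $u$ are CM, and every CM function $v$ satisfies $\zeta^j|v^{(j)}(\zeta)|\les_jv(\zeta/2)$. Since
$V_{xx}=x^{-1}(1+D)Dg$, this proves \eqref{eq:decay} for $x\ge1$. For $x\le1$, \eqref{eq:decay} follows from
\eqref{eq:map} and the exponential moment bound in $\mathbb D$. This completes the proof of Theorem
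\ref{thm:exist}. \qed

\section{Nonlinear stability}\label{sec:stable}

We prove Theorem \ref{thm:stable}. Here $N,g,q$ refer to $\wa$, and constants may depend on $\al$ and $\eta$.

\subsection{Local solutions and dynamic rescaling}
We solve \eqref{eq:1D} along the flow $X(\xi,t)=\int_0^\xi e^{Z(\xi',t)}d\xi'$ of $2\psi$. The equation becomes
$\om(X,t)=\om_0e^{-aZ}$, with $Z(\cdot,0)=0$ and
\[
\pa_tZ(\xi)=2\psi_x(X(\xi))=-2\al\int_\R\operatorname{sgn}(\xi-\xi')\,|X(\xi)-X(\xi')|^{\al-1}\,
\om_0(\xi')\,e^{\s Z(\xi')}\,d\xi' .
\]
The difference quotients of $X$ are averages of $e^Z$. Moreover
$|\om_0|\les\min(|x|,|x|^{\eta-\nu-\al})$, so $|x|^{\al-1}*|\om_0|$ is bounded. Hence this is an ODE in the space
of even bounded continuous functions, and its right side is Lipschitz on bounded sets. It has a unique
solution on a maximal interval $[0,T)$. If $T<\infty$, then $\int_0^T\|\psi_x\|_{L^\infty}dt=\infty$. This is the
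solution meant in Theorem \ref{thm:stable}.

Write $\om(x,t)=A\,W(x/L,\tau)$ and $J=-\pa_x\psi(W)(0)$. We start from $A=L=1$, $\tau=0$, and require
\begin{equation}\label{eq:mod}
\f{d\tau}{dt}=2AL^\al,\qquad \f{d\log L}{d\tau}=-(1+J),\qquad \f{d\log A}{d\tau}=aJ-1 .
\end{equation}
Then $\Theta=AL^\al$ solves $\f d{dt}\log\Theta=-4\s\Theta-2\delta\,\pa_x\psi(\om)(0)$. So $A,L,\tau$ are defined on
all of $[0,T)$. A direct computation gives the dynamic rescaling equation of \cite{ChenI},
\[
W_\tau+VW_x+aV_xW=(1+a)W,\qquad V=V(W).
\]
Put $W=(1+r)\wa$, $n=Nr$ and $\phi=k\star n$. Then, along characteristics,
\begin{equation}\label{eq:r}
r_\tau+(g+\phi)Dr=-(1+r)\,\Xi,\qquad \Xi\teq a(\phi+D\phi)+(1-q)\phi .
\end{equation}

We have $D\phi=(-zk')\star n$. The kernel $zk'$ has an integrable singularity at $z=1$, and is
$O(\min(1,z^{-2}))$ away from it. Therefore
\begin{equation}\label{eq:crude}
|n|\le\min(x^{2\s},x^{\eta-\nu})\quad\Longrightarrow\quad|\phi|+|D\phi|\les\min(x^{2\s},1).
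\end{equation}
By the Lagrangian formula, the hypothesis of \eqref{eq:crude} holds up to a constant on compact time
intervals. Since $2\s>1$, \eqref{eq:r} then shows that $\|r(\tau)\|_\eta$ is finite and continuous in $\tau$.
Also, by \eqref{eq:Ndecay} and \eqref{eq:crude},
\begin{equation}\label{eq:phi}
|\phi|+|D\phi|+|\Xi|\les\|r\|_\eta\min(x^{2\s},1),\qquad |1+J-g_\infty|\les\|r\|_\eta .
\end{equation}

\subsection{Weighted $L^2$ estimate}
Let $\cE=\int Nr^2dm$. Since $\s<1$ and $\eta<\f12$, we have $\cE\les\|r\|_\eta^2$. The transport formula and
\eqref{eq:r} give
\[
\f12\f{d\cE}{d\tau}=\f12\int r^2\,D\big((g+\phi)Nx^{-4\s}\big)\f{dx}x-\int(1+r)\,n\,\Xi\,dm .
\]
By \eqref{eq:phi}, the cubic terms are $O(\|r\|_\eta\cE)$. For the quadratic terms, we use \eqref{eq:damp}, Lemma
\ref{lem:mellin} with $\ell=1-q$, and Lemma \ref{lem:key} with $W_1=W_2=\wa$:
\begin{equation}\label{eq:energy}
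\f{d\cE}{d\tau}\le-\int\big(2\s g-M_\al\Upsilon(q)N\big)Nr^2dm+C\|r\|_\eta\cE
\le-\Big(\f1{100}-C\|r\|_\eta\Big)\cE .
\end{equation}

\subsection{Weighted $L^\infty$ estimate}
We claim that
\begin{equation}\label{eq:interp}
\|\Xi\|_\eta\le\tf\eta8\|r\|_\eta+C\cE^{1/2} .
\end{equation}
The ratio $\min(x^{2\s},1)/w$ tends to $0$ at $0$ and at $\infty$. So by \eqref{eq:phi}, we have
$|\Xi|/w\le\f\eta8\|r\|_\eta$ outside a fixed compact interval $I\subset(0,\infty)$. For $x\in I$, $\Xi(x)$ is the
integral of $n(y)$ against a kernel. The part of this integral where $y\notin[R^{-1},R]$ or $|y-x|\le R^{-1}$ is
$o(1)\|r\|_\eta$ as $R\to\infty$, uniformly on $I$. On the remaining set the kernel is bounded and $N\gtrsim_R1$,
so that part is at most $C_R\cE^{1/2}$. This proves \eqref{eq:interp}.

Suppose that $\|r\|_\eta\le d_1$ on $[0,\tau]$, where $d_1$ is a small constant. Then \eqref{eq:energy} gives
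$\cE^{1/2}\les e^{-\tau/400}\|r_0\|_\eta$. Along characteristics,
\[
\f d{d\tau}\f rw=-\Big((g+\phi)\f{Dw}w+\Xi\Big)\f rw-\f\Xi w .
\]
Since $g\ge1$ and $Dw/w\ge\eta$, the bracket is at least $\eta/4$. Hence
\[
\|r(\tau)\|_\eta\le e^{-\eta\tau/4}\|r_0\|_\eta+\int_0^\tau e^{-\eta(\tau-\tau')/4}
\Big(\f\eta8\|r(\tau')\|_\eta+Ce^{-\tau'/400}\|r_0\|_\eta\Big)d\tau' .
\]
By Gr\"onwall's inequality,
\begin{equation}\label{eq:conv}
\|r(\tau)\|_\eta\le C_1e^{-\varkappa_0\tau}\|r_0\|_\eta,\qquad \varkappa_0=\min(\tf\eta{16},\tf1{400}),
\end{equation}
for some $C_1\ge1$. Take $d=d_1/(2C_1)$. By continuity, \eqref{eq:conv} then holds as long as the solution
exists.

\subsection{Proof of Theorem \ref{thm:stable}}
By \eqref{eq:phi} and \eqref{eq:conv}, $1+J=g_\infty+O(e^{-\varkappa_0\tau})$. So \eqref{eq:mod} gives
\begin{equation}\label{eq:scales}
\f{d\log\Theta}{d\tau}=\nu g_\infty+O(e^{-\varkappa_0\tau}),\qquad
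\f{d\log L}{d\tau}=-g_\infty+O(e^{-\varkappa_0\tau}).
\end{equation}
Suppose that $\tau$ stayed bounded on $[0,T)$. Then $T=\int\f{d\tau}{2\Theta}<\infty$, and
\[
\int_0^T\|\pa_x\psi(\om)\|_{L^\infty}dt=\f12\int\|\pa_x\psi(W)\|_{L^\infty}d\tau<\infty ,
\]
which contradicts the maximality of $T$. So $\tau\to\infty$ as $t\to T$.

By \eqref{eq:scales}, the quantities $e^{-\nu g_\infty\tau}\Theta$ and $e^{g_\infty\tau}L$ are comparable to $1$ and
converge. Hence $T<\infty$, and the same two properties hold for
$e^{\nu g_\infty\tau}(T-t)=e^{\nu g_\infty\tau}\int_\tau^\infty\f{d\tau'}{2\Theta}$. Since $c_{l,*}=1/\nu$ and
$A=\Theta L^{-\al}$, the statements on $A$ and $L$ follow; in particular $\|\om(t)\|_{L^\infty}\to\infty$. Finally,
\eqref{eq:conv} gives the bound on $r$, with $\varkappa=\varkappa_0/(\nu g_\infty)$. \qed

\end{document}
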